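# Vietoris–Rips complexes of hypercubes and lattices: universality, homotopy dimension, and a counterexample to the contractibility conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every finite complex is, after suspension, a homotopy retract of a Vietoris–Rips complex $\mathrm{VR}(Q_n;r)$ of a hypercube. So these complexes are not always wedges of spheres, which answers a question of Adamaszek and Adams. We prove Shukla's conjecture that their collapsibility number is $2^r$. We replace the homology propagation inequality of Adams and Virk by an exact formula, in which finitely many cubes determine the homology for all $n$. Finally, we disprove Zaremsky's conjecture that $\mathrm{VR}(\mathbb Z^n;r)$ is contractible for $r\ge n$. Contractibility fails at scales as large as $n^{3/2-o(1)}$.

## 1. Previous work and new results

The Vietoris–Rips complex $\mathrm{VR}(X;r)$ of a metric space $X$ consists of the finite subsets of diameter at most $r$. We give $Q_n=\{0,1\}^n$ and $\mathbb Z^n$ the $\ell^1$ metric, and $r$ is always a nonnegative integer.

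### Homotopy types

The homotopy type of $\mathrm{VR}(Q_n;r)$ is elementary for $r\le1$ and for $r\ge n-1$. It was found for $r=2$ by Adamaszek and Adams [AA], and for $r=3$ by Feng [F], following Shukla [Sh]. In all these cases it is a wedge of spheres or a point.

Adamaszek and Adams asked whether this always holds, and Adams and Virk repeat the question in [AV, §8]. Later work has produced more homology classes [AV, BFW], connectivity bounds [BEG] and equivariant descriptions [GMW], but to my knowledge no torsion. The answer is negative.

**Theorem A.** *For every nonempty finite simplicial complex $T$ there is an $r_0$ such that, for all $r\ge r_0$ and all $n\ge r+2$, some iterated suspension of $T$ is a homotopy retract of $\mathrm{VR}(Q_n;r)$.*

Hence every finite abelian group is a direct summand of the integral homology of such a complex. Taking $T=\mathbb{RP}^2$ shows that, once $r$ is large, $\mathrm{VR}(Q_n;r)$ is not homotopy equivalent to a wedge of spheres for any $n\ge r+2$.

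### Homotopy dimension

An *elementary $d$-collapse* takes a face with at most $d$ vertices that lies in a unique facet, and removes all faces containing it. The empty face is allowed. A complex is *$d$-collapsible* if a sequence of these operations removes all its faces. The least such $d$ is its *collapsibility number*.

Adamaszek and Adams asked whether $\mathrm{VR}(Q_n;r)$ collapses to dimension $2^r-1$ (see [AV, §8]). Shukla [Sh] conjectured that its collapsibility number is $2^r$ for $n>r$, and proved this for $r=2,3$. Selvaraja [Sel] recently proved the case $n=r+2$. Selvaraja also obtained the general bound $2^{r+1}-4$ for $r\ge2$, using Gao and Zhao's skew version of a set-pair inequality of Alon, Jin and Sudakov [AJS].

**Theorem B.** *Let $X$ be a nonempty finite set of words of length $n$ over any alphabet, with the Hamming metric. Then $\mathrm{VR}(X;r)$ is $2^r$-collapsible, and it collapses to a subcomplex of dimension at most $2^r-1$. For all $n>r$, the collapsibility number of $\mathrm{VR}(Q_n;r)$ is exactly $2^r$.*

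### Homology propagation

Put
$$N(n,m)=\sum_{i=m}^n2^{i-m}\binom{i-1}{m-1}.$$
Adams and Virk [AV] proved that if homology in degree $q\ge1$ first appears for the cube $Q_p$, then
$$\operatorname{rank}H_q(\mathrm{VR}(Q_n;r))\ge N(n,p)\operatorname{rank}H_q(\mathrm{VR}(Q_p;r)).$$
They asked whether their bounds, propagated from finitely many cubes, are eventually tight [AV, Question 8.6]. We show that, with suitably redefined coefficients, propagation from finitely many cubes is exact.

**Theorem C.** *For every $r$ and $q\ge0$ there are finitely generated abelian groups $A_{m,q}$ such that, for all $n$,*
$$\widetilde H_q(\mathrm{VR}(Q_n;r);\mathbb Z)\cong\bigoplus_{m=1}^{rq+1}A_{m,q}^{\oplus N(n,m)}.$$
*At scale $r$, the homology for $n\le r(2^r-1)+1$ determines the homology for all $n$, in all degrees.*

### Lattices

Zaremsky conjectured that $\mathrm{VR}(\mathbb Z^n;r)$ is contractible whenever $r\ge n$; see [Z, V, GSS]. Virk [V] proved this for $n\le3$, and Gupta, Sarkar and Shukla [GSS] for $n\le5$. For general $n$, Virk proved contractibility at scales above $n^2(2n-1)$. Zaremsky [Z] lowered this to $r\ge n^2+n-1$, and Wang and Zhou [WZ] refined that estimate. The conjecture is false, and no linear bound holds.

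**Theorem D.** *For every sufficiently large $n$ there is an integer $r\ge n^{3/2}/(\ln n)^{15}$ such that $\mathrm{VR}(\mathbb Z^n;r)$ has a sphere as a homotopy retract. In particular, it is not contractible.*

## 2. A retraction lemma

Write $\mathrm{Ind}(\Gamma)$ for the complex of finite independent sets of a graph $\Gamma$. Then $\mathrm{VR}(X;r)$ is the independence complex of the *far graph*, which joins points at distance greater than $r$. We write $*$ for the join, so that $\Sigma^tT=S^{t-1}*T$.

**Lemma 1.** *Let $a_1b_1,\dots,a_tb_t$ be an induced matching in a graph $\Gamma$, with $t\ge1$, and let $A=\{a_1,\dots,a_t\}$. Let $Y$ be the set of vertices that are neither in $A$ nor adjacent to a vertex of $A$. If no $b_i$ has a neighbour in $Y$, then $S^{t-1}*\mathrm{Ind}(\Gamma[Y])$ is a homotopy retract of $\mathrm{Ind}(\Gamma)$.*

For $Y=\emptyset$ the retract is $S^{t-1}$. This case is the cross-polytope criterion used in [Ad, AV, BFW].

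*Proof.* Let $K=\mathrm{Ind}(\Gamma)$. The matching spans the boundary $O\cong S^{t-1}$ of a cross-polytope, and $A$ is a facet of $O$. The matching and $Y$ together span $K'=O*\mathrm{Ind}(\Gamma[Y])$.

Let $D\subseteq K$ and $D'\subseteq K'$ consist of the faces that do not contain $A$. Every face of $K$ containing $A$ lies in $K'$, so $K'/D'=K/D$. The complex $D'$ is contractible, being the join of $\mathrm{Ind}(\Gamma[Y])$ with the disc obtained from $O$ by removing the open facet $A$. Therefore the composite $K'\hookrightarrow K\to K/D=K'/D'$ is a homotopy equivalence. ∎

## 3. Proof of Theorem A

Coordinate projection retracts $\mathrm{VR}(Q_n;r)$ onto $\mathrm{VR}(Q_{r+2};r)$. So it suffices to treat $n=r+2$ for all large $n$. The far graph $\Gamma$ is then the Cayley graph of $\mathbb F_2^n$ with generators
$$g_0=\mathbf 1,\qquad g_i=\mathbf 1+e_i\quad(1\le i\le n).$$
These $n+1$ vectors span $\mathbb F_2^n$, so they satisfy exactly one nontrivial linear relation. It is $g_1+\dots+g_n=0$ for odd $n$, and $g_0+\dots+g_n=0$ for even $n$. In both cases it has an odd number of terms.

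We construct an induced matching in $\Gamma$ for which the graph $\Gamma[Y]$ of Lemma 1 consists of copies of a graph encoding $T$.

### Step 1: encoding $T$ in a cube graph

Let $T_+$ be $T$ with an isolated point added. Its barycentric subdivision is a flag complex, so it equals $\mathrm{Ind}(G)$ for some graph $G$. Let $\ell$ be the number of edges of $G$.

Assign distinct standard basis vectors $e_v,e_f\in\mathbb F_2^d$ to the vertices $v$ and edges $f$ of $G$, where $d$ is even. Let $X\subseteq\mathbb F_2^d$ consist of all $e_v$, all $e_f$, and all $e_v+e_f$ with $v\in f$. Regard $X$ as an induced subgraph of the ordinary cube graph. It is $G$ with each edge $f=uv$ replaced by the path
$$e_u,\quad e_u+e_f,\quad e_f,\quad e_v+e_f,\quad e_v.$$
Csorba [C] proved that replacing an edge by a path with four edges suspends the independence complex, up to homotopy. Thus
$$\mathrm{Ind}(X)\simeq\Sigma^\ell T_+.\tag{1}$$

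We view $X$ as a subset of $\mathbb F_2^{d+1}$ with last coordinate zero. Give each $x\in\mathbb F_2^{d+1}$ the *colour*
$$c(x)=(|x|\bmod 2,\ 1_X(x))\in\{0,1\}^2,$$
where $|x|$ is the Hamming weight. Call a colour *marked* if its second entry is $1$.

### Step 2: an auxiliary Cayley graph

Let $V=\mathbb F_2^{32}$. Name its basis vectors $\alpha_{c,i}$ and $\beta_{c,i}$, where $c$ is a colour and $1\le i\le4$. Let $E\subseteq V$ consist of all nonzero vectors **except** the following:

- the basis vectors of marked colour;
- the sums of two distinct basis vectors of the same colour, other than the sums $\alpha_{c,i}+\beta_{c,i}$.

Let $B$ be the Cayley graph of $V$ with generating set $E$, and let $A_c=\{\alpha_{c,1},\dots,\alpha_{c,4}\}$. The graph $B$ has three properties.

1. For each $c$, the four edges $\alpha_{c,i}\beta_{c,i}$ form an induced matching.
2. If $c$ is marked, then $0$ is adjacent to no basis vector of colour $c$.
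3. If $u\notin A_c$ has no neighbour in $A_c$, then $u=0$ and $c$ is marked.

The first two are immediate. For the third, note that $E$ contains all vectors of weight at least $3$. So $u$ is within Hamming distance $2$ of each $\alpha_{c,i}$. If $|u|\ge2$, this forces the support of $u$ to contain all four corresponding coordinates. But then all four distances are at least $3$, a contradiction. Hence $|u|\le1$. Every basis vector outside $A_c$ has a neighbour in $A_c$, and so does $0$ when $c$ is unmarked. This proves property 3.

### Step 3: a linear map

Form a list of vectors in $\mathbb F_2^{d+1}\times V$, of three types:

- **(a)** $(e_j,0)$ for $1\le j\le d$, once each.
- **(b)** $(e_1+\dots+e_{d+1},0)$ once, and $(e_{d+1},0)$ an odd number of times.
- **(c)** $(0,u)$ once for each $u\in E$, followed by two or three further vectors $(0,u)$ with $|u|\ge3$. These are chosen so that the vectors of type (c) are odd in number and sum to zero.

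The last choice is possible because more than half of the vectors of $V$ have weight at least $3$. Every vector is therefore a sum of two of them, and also a sum of three.

The whole list sums to zero, and its length can be any sufficiently large odd number. So for all large $n$ we can match it bijectively with the generators in the relation. If $n$ is odd, we also assign $(e_{d+1},0)$, of type (b), to $g_0$. The assignment respects the relation, so it defines a surjective linear map
$$\pi=(\pi_1,\pi_2):\mathbb F_2^n\to\mathbb F_2^{d+1}\times V.$$

Each edge of $\Gamma$ inherits the type of its generator. Edges of types (a) and (b) preserve $\pi_2$ and change the parity of $|\pi_1|$, because $d$ is even. Edges of type (c) preserve $\pi_1$ and move $\pi_2$ along an edge of $B$. Every edge of $B$ at $\pi_2(v)$ lifts to an edge of type (c) at $v$.

### Step 4: the matching

Define
$$A=\{v:\pi_2(v)=\alpha_{c(\pi_1v),i}\text{ for some }i\},\qquad A'=\{v:\pi_2(v)=\beta_{c(\pi_1v),i}\text{ for some }i\}.$$
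On $A\cup A'$, the value of $\pi_2$ determines the parity of $|\pi_1|$. So every edge inside $A\cup A'$ has type (c). By property 1, such an edge exchanges some $\alpha_{c,i}$ with $\beta_{c,i}$. Exactly one generator maps to $(0,\alpha_{c,i}+\beta_{c,i})$. Hence $A\cup A'$ induces a nonempty perfect matching between $A$ and $A'$.

Let $Y$ be as in Lemma 1. Property 3 and the lifting of edges give $Y\subseteq\pi^{-1}(X\times\{0\})$. Conversely, a vertex of $\pi^{-1}(X\times\{0\})$ is not in $A\cup A'$ and has no neighbour there. Indeed, its neighbours of types (a) and (b) have $\pi_2=0$, and property 2 excludes those of type (c). So $Y=\pi^{-1}(X\times\{0\})$, and Lemma 1 applies.

Edges of type (b) change the last coordinate of $\pi_1$, and edges of type (c) change $\pi_2$. So all edges inside $Y$ have type (a). Let $\iota:\mathbb F_2^d\to\mathbb F_2^n$ be the linear map sending each $e_j$ to the corresponding generator of type (a). The sets $y+\iota(X)$, for $y\in\ker\pi$, partition $Y$. Each induces a copy of $X$, and there are no edges between different copies.

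Thus $\mathrm{Ind}(\Gamma[Y])$ is the join of $\kappa=|\ker\pi|$ copies of $\mathrm{Ind}(X)$. By (1), it is homotopy equivalent to $\Sigma^{\ell\kappa}(T_+*\dots*T_+)$. Retract the first factor $T_+$ onto $T$, and each other factor onto $S^0$. This gives the homotopy retract $\Sigma^{\ell\kappa+\kappa-1}T$, and Lemma 1 finishes the proof. ∎

## 4. Proof of Theorem B

**Lemma 2.** *For $X$ as in Theorem B, there is an $X\times X$ matrix $M$ over some field, of rank at most $2^{r+1}$, such that $M(x,y)\ne0$ exactly when $d(x,y)>r$.*

This lemma implies the inequality of Gao and Zhao quoted in [Sel]. As far as I recall, their proof also uses an algebra of characteristic two, and I claim no priority for the lemma. The block matrix argument that follows it gains the factor of two needed for Shukla's conjecture.

*Proof.* Identify the letters occurring in $X$ with distinct elements of a field of characteristic two. Adjoin independent indeterminates $t_{ij}$, for $0\le i\le r$ and $1\le j\le n$, and call the resulting field $\mathbb K$. The commutative algebra
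$$R=\mathbb K[\theta_0,\dots,\theta_r]/(\theta_0^2,\dots,\theta_r^2)$$
has dimension $2^{r+1}$. The elements $\ell_j=\sum_it_{ij}\theta_i$ satisfy $\ell_j^2=0$. Put $v_x=\prod_j(1+x_j\ell_j)$, so that
$$v_xv_y=\prod_j\bigl(1+(x_j+y_j)\ell_j\bigr).$$
Let $M(x,y)$ be the coefficient of $\theta_0\cdots\theta_r$ in $v_xv_y$. It is bilinear in $v_x$ and $v_y$, so $\operatorname{rank}M\le2^{r+1}$. Explicitly,
$$M(x,y)=\sum_\varphi\prod_{i=0}^r(x_{\varphi(i)}+y_{\varphi(i)})\,t_{i,\varphi(i)},$$
where $\varphi$ runs over the injections $\{0,\dots,r\}\to\{1,\dots,n\}$. Different injections give different monomials. So the sum is nonzero exactly when $x$ and $y$ differ in at least $r+1$ places. ∎

An *ordered matching* of length $m$ in a graph is a sequence of edges $a_1b_1,\dots,a_mb_m$ such that no two $a_i$ are adjacent, and $a_i$ is not adjacent to $b_j$ for $i<j$.

Take an ordered matching in the far graph of $X$. Select the rows and columns of $M$ indexed by $a_1,\dots,a_m,b_1,\dots,b_m$. The result has the form
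$$\begin{pmatrix}0&P\\P^{\mathsf T}&*\end{pmatrix},$$
where $P$ is triangular with nonzero diagonal. This matrix is invertible, so $2m\le2^{r+1}$. Thus **every ordered matching in the far graph has length at most $2^r$.**

The next lemma is known. Its first assertion is due to Lew [L], and its second goes back to Wegner [W]. We include a proof.

**Lemma 3.** *If all ordered matchings in a finite graph $\Gamma$ have length at most $d$, then $\mathrm{Ind}(\Gamma)$ is $d$-collapsible. If $d\ge1$, it also collapses to a subcomplex of dimension at most $d-1$.*

*Proof.* Induct on the number of vertices. If $\Gamma$ has no edges, then $\mathrm{Ind}(\Gamma)$ is a simplex, and is $0$-collapsible.

Otherwise choose an edge $ab$, and obtain $\Gamma'$ by deleting $a$ and its neighbours. Any ordered matching in $\Gamma'$ can be prefixed by $ab$. So the link $\mathrm{Ind}(\Gamma')$ of $a$ is $(d-1)$-collapsible. Adding $a$ to the faces in these collapses gives $d$-collapses from $\mathrm{Ind}(\Gamma)$ to $\mathrm{Ind}(\Gamma-a)$. The latter is $d$-collapsible by induction.

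For the second assertion, we follow the sequence of $d$-collapses but leave some faces with at most $d$ vertices in place. Each step removes an interval $[\sigma,\tau]$ of faces, with $|\sigma|\le d$. If $\sigma=\tau$, do nothing. Otherwise fix $v\in\tau\setminus\sigma$. Remove the pairs $(\rho,\rho\cup\{v\})$ with $\sigma\subseteq\rho\subseteq\tau\setminus\{v\}$ and $|\rho|\ge d$, in order of decreasing size.

Faces left in place earlier cannot properly contain $\rho$. So $\rho\cup\{v\}$ is the only remaining face that does, and each removal is an ordinary elementary collapse. At the end, no face has more than $d$ vertices. ∎

This proves the upper bounds in Theorem B. For $n>r$, the sphere $\mathrm{VR}(Q_{r+1};r)\cong S^{2^r-1}$ is a retract of $\mathrm{VR}(Q_n;r)$. A $0$-collapsible complex is a simplex. For $d\ge1$, the argument just given shows that any $d$-collapsible complex has no homology in degrees $\ge d$. So the collapsibility number is exactly $2^r$. ∎

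## 5. Proof of Theorem C

We use the standard splitting by commuting idempotents. Let $(\epsilon_i)_{i\in I}$ be finitely many commuting idempotent endomorphisms of an abelian group $V$. For $J\subseteq I$, let $V_J$ be the image of $\prod_{i\notin J}\epsilon_i$. Expanding $1=\prod_i(\epsilon_i+(1-\epsilon_i))$ gives
$$V\cong\bigoplus_{J\subseteq I}\Bigl(V_J\Big/\sum_{j\in J}\epsilon_jV_J\Bigr).\tag{2}$$

Fix $r$ and $q$. For a finite set $S$, let $Q_S$ be its power set with the metric $|x\triangle y|$, and put $H(S)=\widetilde H_q(\mathrm{VR}(Q_S;r);\mathbb Z)$. Any $1$-Lipschitz map between cubes induces a homomorphism of these groups, functorially.

For $i\in S$, the map $p_i(x)=x\cup\{i\}$ is $1$-Lipschitz. So is the direct image map $x\mapsto f(x)$ of any function $f:S\to S'$. Since $fp_i=p_{f(i)}f$, the groups
$$H'(S)=H(S)\Big/\sum_{i\in S}p_iH(S)$$
form a functor on the category of finite sets and all functions. Note that $H'(\emptyset)=0$.

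**First splitting.** Apply (2) to the commuting idempotents $p_i$ on $H([n])$. The map $\prod_{i\notin J}p_i$ retracts $Q_{[n]}$ onto a face isometric to $Q_J$, compatibly with the $p_j$ for $j\in J$. Hence
$$H([n])\cong\bigoplus_{\emptyset\ne J\subseteq[n]}H'(J).$$

**Second splitting.** For $2\le j\le k$, let $f_j:[k]\to[k]$ send $j$ to $1$ and fix everything else. These are commuting idempotents. The product $\prod_{j\notin J}f_j$ retracts $[k]$ onto $\{1\}\cup J$, compatibly with the $f_j$ for $j\in J$. Define
$$A_{m,q}=H'([m])\Big/\sum_{j=2}^mf_jH'([m]).$$
Then (2) gives
$$H'([k])\cong\bigoplus_{m=1}^kA_{m,q}^{\oplus\binom{k-1}{m-1}}.$$

The multiplicity of $A_{m,q}$ in $H([n])$ is therefore $\sum_{k\ge1}\binom nk\binom{k-1}{m-1}$. This counts the pairs $I\subseteq J\subseteq[n]$ with $|I|=m$ and $\max I=\max J$. Counting these pairs by their common maximum gives $N(n,m)$.

**Finiteness.** A ball of radius $r$ in $Q_n$ has at most $(n+1)^r$ points. So there are at most $2^n(n+1)^{rq}$ simplices of dimension $q$, and $H([n])$ can be generated by that many elements. If $A_{m,q}\ne0$, choose a prime $p$ with $A_{m,q}\otimes\mathbb F_p\ne0$. Then for all $n\ge m$,
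$$2^{n-m}\binom{n-1}{m-1}\le N(n,m)\le\dim\bigl(H([n])\otimes\mathbb F_p\bigr)\le2^n(n+1)^{rq}.$$
Letting $n\to\infty$ gives $m\le rq+1$. This proves the formula.

We have $N(m,m)=1$, and $N(n,m)=0$ for $n<m$. Finitely generated abelian groups can be cancelled from direct sums, so $A_{m,q}$ is determined by $H([1]),\dots,H([m])$. By Theorem B, only degrees $q\le2^r-1$ occur. ∎

For illustration, the known homotopy types for $1\le r\le3$ correspond to the following nonzero groups.

| Scale | Nonzero coefficient groups |
|---|---|
| $r=1$ | $A_{2,1}=\mathbb Z$ |
| $r=2$ | $A_{3,3}=\mathbb Z,\ A_{4,3}=\mathbb Z^2$ |
| $r=3$ | $A_{4,7}=A_{5,7}=A_{5,4}=\mathbb Z$ |

## 6. Proof of Theorem D

Briggs, Feng and Wells [BFW] obtained spheres in $\mathrm{VR}(Q_n;r)$ from the rows of a Hadamard matrix and their negatives. Dilating that configuration in $\mathbb Z^n$ increases the scale, but destroys the maximality of the simplex. We instead stretch different coordinates by different amounts, and use congruences to exclude every additional lattice point.

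### Parameters

We use the following consequence of Seberry's theorem [Seb]: there is an absolute constant $C$ such that, for every odd positive integer $p$, some Hadamard matrix has order $2^ap\le Cp^3$.

Let $t$ be large, let $p_1<\dots<p_t$ be the first $t$ odd primes, and put
$$\delta=p_1\cdots p_t,\qquad\lambda=\ln\delta.$$
Then $t\le\lambda$, and $p_t=O(\lambda)$ by Chebyshev's estimate. Choose powers of two $L$ and $2^k$ with
$$Cp_t^3\le L<2Cp_t^3,\qquad\delta^2\lambda^{10}\le2^k<2\delta^2\lambda^{10}.$$
Let $U$ and $G$ be elementary abelian $2$-groups of orders $L$ and $2^k$. Set
$$\Omega=U\times G,\qquad N=|\Omega|=L2^k,\qquad r=\delta N/2.$$

### Building blocks

For each $q\in\{1,p_1,\dots,p_t\}$ we define an $L\times qL$ matrix $B_q$, with entries $\pm1$ and rows indexed by $U$, such that $B_qB_q^{\mathsf T}=qL\cdot I$.

Let $B_1$ be the character table of $U$, so $B_1(a,\psi)=\psi(a)$.

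For $p=p_i$, take a Hadamard matrix $H$ of order $h=2^ap$ with $L/2<h\le L$. This is possible because the order of a Hadamard matrix can be doubled. Change the signs of its rows so that its first column is all ones. The rows of $H$ then sum to $(h,0,\dots,0)$, which is zero modulo $p$.

Tensor $H$ with the Sylvester matrix of order $L/2^a$, obtaining a Hadamard matrix of order $pL$. Call its $h$ rows of the form $(\text{row of }H)\otimes(1,\dots,1)$ *special*. Let $B_p$ consist of $L$ of its rows, including all the special ones. Thus **more than half of the rows of $B_p$ are special, and the special rows sum to zero modulo $p$.**

### The random configuration

For each nontrivial character $\chi$ of $G$, independently choose a type $q_\chi$ uniformly from $\{1,p_1,\dots,p_t\}$.

- If $q_\chi=1$, put $M_\chi=B_1$.
- Otherwise, obtain $M_\chi$ from $B_{q_\chi}$ by permuting its rows uniformly at random and multiplying them by independent uniform signs.

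For the trivial character, take $q_\chi=1$ and $M_\chi=B_1$.

Column $j$ of $M_\chi$ defines a function $(a,b)\mapsto M_\chi(a,j)\chi(b)$ from $\Omega$ to $\{\pm1\}$. Give it the weight $\delta/q_\chi$, which is an odd integer. List all these functions as $s_0,\dots,s_n$, with weights $w_0,\dots,w_n$, where $s_0=1$ and $w_0=\delta$.

Then $n<p_tN$, and each of $s_1,\dots,s_n$ has mean zero. Orthogonality of the rows of each $M_\chi$, and of the characters of $G$, gives
$$\sum_{i=0}^nw_is_i(\omega)s_i(\omega')=\begin{cases}\delta N&\text{if }\omega=\omega',\\0&\text{otherwise.}\end{cases}\tag{3}$$

Let $\Lambda=(2\mathbb Z+1)^n$. For $z\in\Lambda$, put $z_0=\delta$ and define
$$F_z=\sum_{i=0}^nz_is_i:\Omega\to\mathbb Z.$$
This function has mean $\delta$.

**Lemma 4.** *For all large $t$, the following holds with positive probability: whenever $z\in\Lambda$ and $F_z\ge0$, the function $F_z$ is supported on a single point.*

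*Proof.* For $F:\Omega\to\mathbb R$ and a character $\chi$ of $G$, define $\nu_\chi\in\mathbb R^U$ by
$$\nu_\chi(a)=2^{-k}\sum_{b\in G}F(a,b)\chi(b).$$
These vectors determine $F$. If $F=F_z$, then
$$\nu_\chi=M_\chi z_\chi,\tag{4}$$
where $z_\chi$ is the corresponding block of $(z_0,\dots,z_n)$. Its entries are odd integers.

Call $F$ a *candidate* if it is nonnegative, has mean $\delta$, and all its $\nu_\chi$ are integer vectors. The set of candidates does not depend on the random choices, and it contains every nonnegative $F_z$.

*There are few candidates.* We use Maurey's sampling argument. For a candidate $F$, draw $(a',b')\in\Omega$ from the probability distribution $F/(\delta N)$. The random variable $\delta L\cdot1_{a'=a}\,\chi(b')$ has mean $\nu_\chi(a)$ and lies in $[-\delta L,\delta L]$. Take
$$m=\lceil8\delta^2L^2\ln(4N)\rceil$$
independent samples. By Hoeffding's inequality, the sample mean differs from $\nu_\chi(a)$ by at least $1/2$ with probability at most
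$$2\exp\bigl(-m/(8\delta^2L^2)\bigr)\le1/(2N).$$
There are $N$ pairs $(a,\chi)$. So for some sequence of $m$ points of $\Omega$, rounding the sample means recovers every $\nu_\chi(a)$, and hence $F$. There are therefore at most
$$N^m=\exp\bigl(O(\delta^2\lambda^8)\bigr)\tag{5}$$
candidates. Here we used $L=O(\lambda^3)$ and $\ln N=O(\lambda)$.

*Each unwanted candidate is unlikely to occur.* Fix a candidate $F$ whose support has at least two points. The entries of $u_\chi=B_1^{-1}\nu_\chi$ are the Fourier coefficients
$$u_\chi(\psi)=\frac1N\sum_{a,b}F(a,b)\psi(a)\chi(b).$$
They have absolute value at most $\delta$, with equality exactly when the character $\psi\chi$ is constant on the support of $F$. Such characters form a proper subgroup of the character group of $\Omega$. Hence there are at least $2^{k-1}-1$ nontrivial $\chi$ for which $u_\chi$ has an entry of absolute value less than $\delta$.

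Fix such a $\chi$. We claim that, with probability at least $1/(4(t+1))$, equation (4) has no solution $z_\chi$ in odd integers.

First suppose some entry of $u_\chi$ is not an odd integer. Then there is no solution when $q_\chi=1$, and this has probability $1/(t+1)$.

Now suppose all entries of $u_\chi$ are odd integers. One of them is nonzero and smaller than $\delta$ in absolute value, so some $p=p_i$ does not divide it. The matrix $B_1$ is invertible modulo $p$, so $\nu_\chi(a_0)\not\equiv0\pmod p$ for some $a_0\in U$.

With probability $1/(t+1)$ we have $q_\chi=p$. Condition on this event. Let $R\subseteq U$ be the set of positions of the special rows, and let $\varepsilon_a$ be the random signs. An integer solution of (4) forces
$$\sum_{a\in R}\varepsilon_a\nu_\chi(a)\equiv0\pmod p.$$
We have $a_0\in R$ with probability greater than $1/2$. In that case, given $R$ and the other signs, at most one value of $\varepsilon_{a_0}$ satisfies the congruence, because $p$ is odd. So the congruence fails with conditional probability at least $1/4$. This proves the claim.

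The blocks are independent. Therefore
$$\Pr[F=F_z\text{ for some }z\in\Lambda]\le\exp\left(-\frac{2^{k-1}-1}{4(t+1)}\right)\le\exp(-c\,\delta^2\lambda^9)$$
for an absolute constant $c>0$. By (5), the sum of these probabilities over all unwanted candidates is less than $1$ for large $t$. ∎

### The sphere

Fix choices satisfying Lemma 4. Give $\Lambda$ the metric $d(z,z')=\frac12\|z-z'\|_1$, so that it is isometric to $\mathbb Z^n$. For $\omega\in\Omega$, put
$$x_\omega=(w_is_i(\omega))_{i=1}^n\in\Lambda.$$
By (3), $\sum_{i=0}^nw_i=\delta N=2r$. So every $z\in\Lambda$ satisfies
$$d(z,x_\omega)=\frac12\sum_{i=1}^n|w_i-z_is_i(\omega)|\ \ge\ r-\frac12F_z(\omega).\tag{6}$$
Equality holds exactly when $z_is_i(\omega)\le w_i$ for all $i$.

Again by (3), $F_{x_\omega}=2r\cdot1_\omega$ and $F_{-x_\omega}=2\delta-2r\cdot1_\omega$. For $\omega\ne\omega'$ we obtain
$$d(x_\omega,x_{\omega'})=d(-x_\omega,-x_{\omega'})=r,\qquad d(-x_\omega,x_{\omega'})=r-\delta,$$
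whereas $d(-x_\omega,x_\omega)=2r-\delta>r$. So the $N$ pairs $\{x_\omega,-x_\omega\}$ form an induced matching in the far graph of $\Lambda$.

Suppose $z\in\Lambda$ is within distance $r$ of every $x_\omega$. By (6), $F_z\ge0$. By Lemma 4, $F_z=2r\cdot1_\omega$ for some $\omega$. Equality must then hold in (6) at every $\omega'\ne\omega$.

Each $s_i$ with $i\ge1$ has mean zero and $N\ge4$, so it takes both signs on $\Omega\setminus\{\omega\}$. Hence $|z_i|\le w_i$ for all $i$. Equality therefore holds in (6) at $\omega$ as well, which gives $d(z,x_\omega)=0$.

Thus Lemma 1 applies with $A=\{x_\omega:\omega\in\Omega\}$ and $Y=\emptyset$. The sphere $S^{N-1}$ is a homotopy retract of $\mathrm{VR}(\mathbb Z^n;r)$.

### All large dimensions

By coordinate projection, the same conclusion holds at the same scale $r$ in every dimension at least
$$n_t:=p_tN=O(\delta^2\lambda^{14}).$$
Now let $n$ be any large dimension, and choose the largest $t$ with $n_t\le n$. Passing from $t$ to $t+1$ multiplies $\delta$ by $O(\lambda)$ and $\lambda$ by $O(1)$. Hence $n<n_{t+1}=O(\delta^2\lambda^{16})$. Also $\lambda\le\ln n$. So, for an absolute constant $c'>0$ and all large $n$,
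$$r\ge\delta^3\lambda^{10}\ge c'\,\frac{n^{3/2}}{\lambda^{14}}\ge\frac{n^{3/2}}{(\ln n)^{15}}.\qquad∎$$

## 7. What remains open

Let $\rho(n)$ be the least integer such that $\mathrm{VR}(\mathbb Z^n;r)$ is contractible for all $r\ge\rho(n)$. Theorem D and [Z] give
$$n^{3/2-o(1)}\le\rho(n)\le n^2+n-1.$$
The correct exponent is not determined here.

The constant $r_0$ in our proof of Theorem A is at least about $2^{32}$, and we have not tried to optimise it. The smallest scale at which $\mathrm{VR}(Q_n;r)$ has torsion remains unknown.
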